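\documentclass[letterpaper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\lad}{lad}
\DeclareMathOperator{\claw}{claw}

\title{Kazhdan--Lusztig characters do not reduce to unit interval orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Haiman conjectured that the character of any Kazhdan--Lusztig basis element of the symmetric group is a sum of characters attached to natural unit interval orders. Abreu and Nigro showed that the grading he predicted is wrong, and conjectured that the statement holds with coefficients in $\bN[q]$. We disprove this conjecture, already at $q=1$ and for permutations $w$ with $P_{e,w}=1+q$. It remains false if the coefficients may have any fixed denominator, and if unit interval orders are replaced by arbitrary claw-free or $e$-positive graphs. The obstruction is a count of induced paths, which Kim and Pylyavskyy call ladders.
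\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}
Haiman's 1993 paper on immanants contains two conjectures about the characters of Kazhdan--Lusztig basis elements. The first \cite[Conjecture 2.1]{hai93} says that their expansions in complete homogeneous symmetric functions have nonnegative unimodal coefficients. The second \cite[Conjecture 3.1]{hai93} says that each of them is a sum of characters indexed by codominant permutations. By Clearman--Hyatt--Shelton--Skandera \cite{chss16}, the codominant characters are, up to the involution $\omega$, the chromatic quasisymmetric functions of natural unit interval orders of Shareshian--Wachs \cite{sw16}. The second conjecture holds for smooth permutations \cite{chss16,an24}. Abreu and Nigro \cite{an24} found that it fails for $62754381$, but only because of the grading: at $q=1$ this character is twice a codominant one. They therefore proposed to allow coefficients in $\bN[q]$ \cite[Conjecture 1.9]{an24}; see also \cite[Section 1]{ska24}.

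The codominant characters have since been proved positive, by Hikita \cite{hik24} at $q=1$ and coefficientwise in a preprint of OpenAI \cite{oai26}. The conjecture of Abreu and Nigro would thus give the positivity in Haiman's first conjecture for all permutations. That positivity has been established in special cases, for instance for $n\leq 10$ \cite{mcn26a} and for hook shapes \cite{mcn26b,hook26}.

Separately, Kim and Pylyavskyy \cite{kp21} built a Robinson--Schensted correspondence for a class of unit interval orders. It is organized around \emph{ladders}, the induced paths of the incomparability graph, and it works provided that no element \emph{climbs} a ladder. Their Schur positivity conjecture for all unit interval orders was later proved by Blasiak--Eriksson--Pylyavskyy--Siegl \cite{beps25}.

In this paper we disprove the conjecture of Abreu and Nigro. We place two vertices between two very large cliques, and show that a sum of chromatic symmetric functions then determines how many ladders cross from one clique to the other. For a suitable Kazhdan--Lusztig character, the crossing ladders with four elements must be exactly as numerous as the claws. A unit interval order has no claws, so in a decomposition into unit interval orders no such ladder can occur. This leaves each summand with at most two edges on one side of the middle pair, which is too few. The term ``ladder'' is taken from \cite{kp21}. The idea of multiplying a smooth permutation by a simple reflection comes from \cite{an24}.

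The argument applies to sums of arbitrary graphs. It shows that no theorem on $e$-positive graphs can give Haiman's first conjecture through a decomposition with bounded denominators. We do not settle that conjecture, and our examples satisfy it at $q=1$. Nor do we settle the related conjecture of Stanley and Stembridge \cite{ss93} on immanant characters of Jacobi--Trudi matrices, proved for hooks by Lesnevich \cite{les24}, since those characters are particular sums of Kazhdan--Lusztig characters. Our permutations are large, and we have not tried to find the smallest one.

Section \ref{sec:def} fixes notation. In Section \ref{sec:unit} we state the conjecture and discuss ladders. In Section \ref{sec:main} we construct the permutations and state Theorem \ref{thm:main}. The examples of Section \ref{sec:ex} show that its hypotheses cannot be dropped. Sections \ref{sec:props} and \ref{sec:proof} contain the remaining proofs.

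\section{Definitions and notations}\label{sec:def}
We write $[i,j]$ for the set of integers from $i$ to $j$.

\subsection{Symmetric functions}
We use the standard bases $m_\lambda,e_\lambda,p_\lambda,s_\lambda$ and the involution $\omega$. For $\sigma\in\sym_n$, let $p_\sigma$ be the power sum indexed by the cycle type of $\sigma$.

\subsection{Graphs}
Graphs are finite and simple. A \emph{nonedge} is an independent set with two elements, and a \emph{claw} is an induced $K_{1,3}$. The chromatic symmetric function of $H$ is $X_H=\sum_\kappa\prod_v x_{\kappa(v)}$, summed over proper colorings $\kappa$.

Let $H$ have $n$ vertices and let $\lambda=(\lambda_1,\ldots,\lambda_j)$ with $|\lambda|\leq n$. We denote by $N_\lambda(H)$ the number of sequences of pairwise disjoint independent sets of sizes $\lambda_1,\ldots,\lambda_j$. Then
\begin{equation}\label{eq:N}
[x_1^{\lambda_1}\cdots x_j^{\lambda_j}x_{j+1}\cdots x_{j+n-|\lambda|}]\,X_H=(n-|\lambda|)!\,N_\lambda(H).
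\end{equation}
Thus a linear relation among the $X_H$ gives the same relation among the $N_\lambda(H)$.

\subsection{Kazhdan--Lusztig characters}
The Hecke algebra of $\sym_n$ has basis $T_\sigma$, with $(T_s-q)(T_s+1)=0$ for simple reflections $s$. We use the Kazhdan--Lusztig basis in the form $\tC_w=\sum_{\sigma\leq w}P_{\sigma,w}(q)T_\sigma$. By \cite{kl79}, if $vs>v$ then
\begin{equation}\label{eq:KL}
\tC_v\,(1+T_s)=\tC_{vs}+\sum_{z<v,\ zs<z}\mu(z,v)\,q^{(\inv v-\inv z+1)/2}\,\tC_z,
\end{equation}
where $\mu(z,v)$ is the coefficient of $q^{(\inv v-\inv z-1)/2}$ in $P_{z,v}$.

Set $\ch(\tC_w)=\sum_{\lambda\vdash n}\chi^\lambda(\tC_w)s_\lambda$, where $\chi^\lambda$ are the irreducible characters of the Hecke algebra. Its value at $q=1$ is $\sum_\sigma P_{\sigma,w}(1)\,p_\sigma$.

\section{Natural unit interval orders and ladders}\label{sec:unit}
\subsection{Orders defined by a function}
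Let $h:[1,n]\to[1,n]$ satisfy $h(i)\geq i$. Declare $i\prec j$ when $h(i)<j$, and let $G_h$ be the incomparability graph of this order. When $h$ is weakly increasing, the order is a \emph{natural unit interval order}, and graphs isomorphic to $G_h$ are \emph{unit interval graphs}. In that case the larger neighbors of a vertex form a clique, and so do the smaller ones. Hence unit interval graphs are claw-free.

Put $\sym_h=\{\sigma\in\sym_n\mid\sigma(i)\leq h(i)\text{ for all }i\}$. The next lemma is known (see \cite{ss93,chow96}). We include a proof because we need it for $h$ that is not monotone.

\begin{lem}\label{lem:cycle}
We have $\sum_{\sigma\in\sym_h}p_\sigma=\omega X_{G_h}$.
\end{lem}
\begin{proof}
Let $Z_{ij}=1$ if $j\leq h(i)$, and $Z_{ij}=0$ otherwise. We have $\omega p_\sigma=\operatorname{sgn}(\sigma)p_\sigma$, and $p_\sigma$ enumerates the colorings fixed by $\sigma$. So $\omega$ of the left side enumerates all colorings, each weighted by the product of the principal minors of $Z$ on its color classes.

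In a principal submatrix, row $t$ consists of at least $t$ ones followed by zeros. The rows are distinct only if row $t$ has exactly $t$ ones for every $t$. This means that the class is independent, and the minor is then $1$.
\end{proof}

\subsection{Codominant permutations}
The code of $\sigma$ is $c_i(\sigma)=|\{j>i\mid\sigma(j)<\sigma(i)\}|$. Its sum is $\inv\sigma$, and $\sigma(i)>\sigma(i+1)$ if and only if $c_i(\sigma)>c_{i+1}(\sigma)$.

Let $h$ be weakly increasing. Choosing $\sigma(1),\sigma(2),\ldots$ in turn shows that $\sigma\in\sym_h$ if and only if $c_i(\sigma)\leq h(i)-i$ for all $i$. The permutation $v_h$ with code $h(i)-i$ is called \emph{codominant}. Its lower Bruhat interval is $\sym_h$, and $P_{\sigma,v_h}=1$ for all $\sigma\in\sym_h$ \cite[Section 3]{hai93}. By Lemma \ref{lem:cycle},
\begin{equation}\label{eq:codom}
\ch(\tC_{v_h})|_{q=1}=\omega X_{G_h}.
\end{equation}

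\begin{conj}[{\cite[Conjecture 1.9]{an24}, weakening \cite[Conjecture 3.1]{hai93}}]\label{conj}
For every $w\in\sym_n$, the character $\ch(\tC_w)$ is a linear combination, with coefficients in $\bN[q]$, of the characters $\ch(\tC_v)$ with $v\in\sym_n$ codominant.
\end{conj}

\subsection{Ladders}
Following \cite{kp21}, a \emph{ladder} is a set of vertices that induces a path. We use the term for arbitrary graphs. In a natural unit interval order, an element outside a ladder \emph{climbs} it if it lies between the two ends with respect to $\prec$.

\begin{defn}
A \emph{layered graph} is a graph $H$ whose vertices are partitioned into cliques $L,M,R$, with $|M|=2$ and no edge between $L$ and $R$. Edges between $L$ and $M$ are \emph{left edges}, and edges between $M$ and $R$ are \emph{right edges}. We call $H$ \emph{thin} if no two left edges are disjoint and no two right edges are disjoint. We write
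\begin{enumerate}
\item $\ell(H)$ and $r(H)$ for the numbers of left and right edges,
\item $\lad_3(H)$ for the number of ladders with one vertex in each layer, and
\item $\lad_4(H)$ (resp.\ $\claw(H)$) for the number of pairs $(x,z)\in L\times R$ such that $\{x,z\}\cup M$ is a ladder (resp.\ a claw).
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:ladder}
A layered graph satisfies $\lad_4(H)-\claw(H)=\ell(H)r(H)-2\lad_3(H)$.
\end{lem}
\begin{proof}
Let $M_x$ be the set of neighbors of $x$ in $M$. The pair $(x,z)\in L\times R$ contributes $|M_x||M_z|-2|M_x\cap M_z|$ to the right side. This is $0$ unless both sets are singletons. If they are different singletons, it is $1$ and $\{x,z\}\cup M$ is a ladder. If they are the same singleton, it is $-1$ and $\{x,z\}\cup M$ is a claw. In all other cases this set is disconnected or contains a triangle.
\end{proof}

\section{The permutations $w_{a,b}$ and the main theorem}\label{sec:main}
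In this section we fix $A,B\geq2$ and set
\[
n=A+B+2,\quad u=A+1,\quad L=[1,A],\quad M=\{u,u+1\},\quad R=[u+2,n].
\]

\subsection{Two layered graphs}
Let $a\in[0,A]$ and $b\in[0,B]$. Define the weakly increasing function
\[
h(i)=\begin{cases}A& i\leq A-a,\\ u& A-a<i\leq A,\\ u+1& i=u,\\ u+1+b& i=u+1,\\ n& i\geq u+2.\end{cases}
\]
Let $s$ be the transposition of $u$ and $u+1$. We set
\[
G_{a,b}=G_h,\qquad G'_{a,b}=G_{h\circ s},\qquad F_{a,b}=X_{G_{a,b}}+X_{G'_{a,b}},\qquad w_{a,b}=v_hs.
\]
Both graphs are thin layered graphs with $a$ left edges, all ending at $u$. Their $b$ right edges all end at $u+1$ in $G_{a,b}$, and all end at $u$ in $G'_{a,b}$.

\begin{lem}\label{lem:affine}
The functions $X_{G_{a,b}}$ and $X_{G'_{a,b}}$ are affine in $a$ for fixed $b$, and affine in $b$ for fixed $a$.
\end{lem}
\begin{proof}
This is an instance of the modular law \cite{gp13}. Start with $a=0$. A left edge $\{x,u\}$ removes the colorings with $\kappa(x)=\kappa(u)$. For different $x\in L$ these sets of colorings are disjoint, because $L$ is a clique. Permuting $L$ shows that they have the same generating function. The argument for $b$ is the same.
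\end{proof}

\begin{lem}\label{lem:thin}
Let $H$ be a thin layered graph with layers of sizes $A,2,B$. Put $\ell=\ell(H)$ and $r=r(H)$.
\begin{enumerate}
\item If $\claw(H)>0$, then $\ell,r\geq1$ and $H\simeq G'_{\ell,r}$.
\item If $\claw(H)=\lad_4(H)=0$, then $\ell\in\{0,2\}$ or $r\in\{0,2\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a side \emph{doubled} if one of its vertices is adjacent to both vertices of $M$. Any further edge on that side would be disjoint from one of these two edges, so a doubled side has no other edge. On a side that is not doubled, the edges have different outer ends, so they all share their end in $M$.

The vertices $x,z$ of a claw have one neighbor each in $M$, and it is the same one. So neither side is doubled and all left and right edges share an end, which gives (1). If $\ell,r\notin\{0,2\}$, then neither side is doubled and both have an edge. The outer ends of a left and a right edge then form a ladder or a claw with $M$. This gives (2).
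\end{proof}

The next two propositions are proved in Section \ref{sec:props}.

\begin{prop}\label{prop:KL}
If $b\geq2$ and $w=w_{a,b}$, then $P_{e,w}=1+q$ and $\ch(\tC_w)|_{q=1}=\omega F_{a,b}$.
\end{prop}

\begin{prop}\label{prop:neg}
If $A\geq B+2$ and $\ell,r\geq1$, then $G'_{\ell,r}$ contains a claw and $X_{G'_{\ell,r}}$ is not $e$-positive.
\end{prop}

\subsection{The main theorem}
For positive integers $a,b,k$, we consider the size condition
\begin{equation}\label{eq:size}
B\geq10d^2\quad\text{and}\quad A\geq10d^2B^2,\qquad\text{where }d=k(a+b).
\end{equation}

\begin{thm}[Main theorem]\label{thm:main}
Let $a,b\geq3$ and $k\geq1$ satisfy \eqref{eq:size}. Suppose that $k=1$ or $(a-2)(b-2)\geq4$. If $H_1,\ldots,H_m$ are any graphs such that
\begin{equation}\label{eq:dec}
kF_{a,b}=X_{H_1}+\cdots+X_{H_m},
\end{equation}
then some $H_i$ is isomorphic to $G'_{\ell,r}$ with $\ell,r\geq1$.
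\end{thm}

We prove it in Section \ref{sec:proof}.

\begin{cor}
Conjecture \ref{conj} is false. More precisely, for every $D\geq1$ there is a permutation $w$ with $P_{e,w}=1+q$ and the following property. For no $k\in[1,D]$ is $k\cdot\omega\ch(\tC_w)|_{q=1}$ a sum of chromatic symmetric functions of graphs each of which is claw-free or $e$-positive.
\end{cor}
\begin{proof}
Take $w=w_{4,4}$, with $A,B$ satisfying \eqref{eq:size} for $k=D$ and hence for all $k\leq D$. The second statement follows from Theorem \ref{thm:main} and Propositions \ref{prop:KL} and \ref{prop:neg}. By \eqref{eq:codom}, Conjecture \ref{conj} at $q=1$ would give such a sum with $k=1$.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{An explicit counterexample}
\begin{example}
Take $a=b=3$, $B=360$ and $A=360^3$, so that \eqref{eq:size} holds with $k=1$. Then Conjecture \ref{conj} fails for
\[
w_{3,3}=(A,A-1,\ldots,4,\ A+1,3,2,\ A+5,A+2,\ n,n-1,\ldots,A+6,\ A+4,A+3,1).
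\]
\end{example}

\subsection{Some decompositions that do exist}
Here $A,B\geq2$ are arbitrary.

\begin{example}\label{ex:two}
Let $J_a$ be obtained from $G_{a,0}$ by joining $u+2$ to both $u$ and $u+1$. It is a unit interval graph. In a proper coloring of $G_{a,0}$, the vertex $u+2$ shares its color with at most one vertex of $M$. Hence $F_{a,1}=X_{G_{a,0}}+X_{J_a}$. Since $F_{a,0}=2X_{G_{a,0}}$, Lemma \ref{lem:affine} gives $F_{a,2}=2X_{J_a}$.

By left-right symmetry, $F_{a,b}$ is therefore a sum over two unit interval graphs whenever $\min(a,b)\leq2$. So the hypothesis $a,b\geq3$ in Theorem \ref{thm:main} is sharp.

For $a\geq1$, the element $u+1$ climbs the ladder $\{u-1,u,u+2,u+3\}$ of $J_a$. Thus the configuration that replaces the claws of $G'_{a,2}$ is the smallest one excluded in \cite{kp21}.
\end{example}

\begin{example}
Let $b=B$. Write $G^-$ and $G'^-$ for $G_{a,B}$ and $G'_{a,B}$ with the edge $M$ deleted. Their proper colorings with $\kappa(u)=\kappa(u+1)$ are the same; let $Y$ be the generating function of these. Then $F_{a,B}=X_{G^-}+X_{G'^-}-2Y$.

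Let $G^+$ be $G_{a,B}$ with the edge $\{u,u+2\}$ added. The vertices $u+1$ and $u+2$ are adjacent and interchangeable in $G^-$, so $X_{G^+}=X_{G^-}-2Y$. Lemma \ref{lem:affine} now gives, for every $b$,
\[
B\,F_{a,b}=2(B-b)X_{G_{a,0}}+b\,X_{G^+}+b\,X_{G'^-}.
\]
All three are unit interval graphs. Thus $B$ must grow with $k$ in Theorem \ref{thm:main}. Moreover, $F_{a,b}$ is $e$-positive, since unit interval graphs are $e$-positive \cite{hik24}.
\end{example}

\section{Proof of Propositions \ref{prop:KL} and \ref{prop:neg}}\label{sec:props}
\subsection{Proof of Proposition \ref{prop:KL}}
Let $v=v_h$. Since $c_u(v)=1$ and $c_{u+1}(v)=b$, we have $vs>v$. All $P_{z,v}$ with $z\leq v$ equal $1$, so $\mu(z,v)\neq0$ only if $z\in\sym_h$ and $\inv z=\inv v-1$. The code of such a $z$ is obtained from that of $v$ by lowering one entry by $1$. Hence
\[
c_u(z)\leq1\leq b-1\leq c_{u+1}(z),
\]
which means that $zs>z$. The sum in \eqref{eq:KL} therefore vanishes, and
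\[
\tC_w=\sum_{\sigma\in\sym_h}T_\sigma(1+T_s).
\]
The coefficient of $T_e$ is $1+q$, coming from $\sigma=e$ and $\sigma=s$. Finally $\sym_hs=\sym_{h\circ s}$, so the formula at $q=1$ follows from Lemma \ref{lem:cycle}. \qed

\subsection{Proof of Proposition \ref{prop:neg}}
The graph has $\claw(G'_{\ell,r})=\ell r>0$. We compute the coefficient of $e_\nu$, where $\nu=(A+1,B+1)$.

By Lemma \ref{lem:affine}, $X_{G'_{\ell,r}}$ is a linear combination of the functions of $G'_{0,0}$, $G'_{A,0}$, $G'_{0,B}$ and $G'_{A,B}$, in which the last has coefficient $\ell r/(AB)$. The first three are divisible by $e_A$ or $e_B$. Neither $A$ nor $B$ is a part of $\nu$, so they do not contribute.

In $G'_{A,B}$ the vertex $u$ is adjacent to all others. Let $e_j^{(i)}$ be $e_j$ with $x_i$ set to $0$. Summing over the color $i$ of $u$, we get
\[
X_{G'_{A,B}}=A!\,B!\Bigl(e_1\sum_ix_ie_A^{(i)}e_B^{(i)}-S\Bigr),\qquad S=\sum_ix_i^2e_A^{(i)}e_B^{(i)}.
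\]
The multiple of $e_1$ does not contribute either. Every monomial of $S$ occurs in $e_\nu$, so its exponent is dominated by $\nu'=(2^{B+1},1^{A-B})$. By triangularity, the coefficient of $e_\nu$ in $S$ equals that of $m_{\nu'}$. This is $B+1$, because $x_i$ may be any of the squared variables and the other two factors are then determined.

Thus the coefficient of $e_\nu$ in $X_{G'_{\ell,r}}$ is $-\ell r\,(A-1)!\,(B-1)!\,(B+1)<0$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Assume \eqref{eq:size} and \eqref{eq:dec}, and write $G=G_{a,b}$ and $G'=G'_{a,b}$. Note that $d\geq6k$. Each $H_i$ has $n$ vertices. By \eqref{eq:N}, we have $m=2k$ and
\begin{equation}\label{eq:sum}
\sum_iN_\lambda(H_i)=k\bigl(N_\lambda(G)+N_\lambda(G')\bigr)\quad\text{for all }\lambda.
\end{equation}
Both $G$ and $G'$ are covered by cliques of sizes $A,2,B$. An independent pair must meet $M\cup R$, and an independent triple must meet $M$. So the right side of \eqref{eq:sum} vanishes for $\lambda=(2^{B+3})$, $(3,3,3)$ and $(4)$. Therefore
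\begin{equation}\label{eq:zero}
N_{(2^{B+3})}(H_i)=N_{(3,3,3)}(H_i)=N_{(4)}(H_i)=0\quad\text{for every }i.
\end{equation}
Taking $\lambda=(2)$ gives
\begin{equation}\label{eq:edges}
\sum_i|E(H_i)|=2k\left(\binom A2+\binom B2+1\right)+2d.
\end{equation}
We first show that every $H_i$ is a thin layered graph, and then count ladders.

\subsection{A preliminary lemma}
The following is a standard stability form of the Erd\H{o}s--Gallai bound for matchings \cite{eg59}.

\begin{lem}\label{lem:EG}
Let $1\leq t\leq p$, and let $H$ be a graph on $p$ vertices without $t+1$ pairwise disjoint nonedges. Then $H$ has a clique of size $p-t$, or it has at most $(t-1)p+4t^2$ nonedges.
\end{lem}
\begin{proof}
Let $W$ be the set of vertices lying in more than $2t$ nonedges. Suppose that $|W|\geq t$, and choose $W_0\subset W$ of size $t$. If some nonedge avoided $W_0$, we could add to it one nonedge at each vertex of $W_0$ in turn, keeping them disjoint. Indeed, at most $2+(t-1)+(t-1)=2t$ partners are forbidden at each step. So the complement of $W_0$ is a clique.

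Suppose that $|W|\leq t-1$. At most $(t-1)p$ nonedges meet $W$. Take a maximal family of disjoint nonedges avoiding $W$. It covers at most $2t$ vertices, each lying in at most $2t$ nonedges, and every nonedge avoiding $W$ contains one of them.
\end{proof}

\subsection{The three cliques}
\noindent\textbf{The clique $L_i$.} By \eqref{eq:zero}, Lemma \ref{lem:EG} applies to $H_i$ with $t=B+2$ and $p=A+t$. If $H_i$ has a clique of size $A$, it has at most $At+5t^2$ nonedges. If not, it has at most $At+5t^2-A$ nonedges.

On the other hand, $G$ and $G'$ each have $At+2B-a-b\geq At$ nonedges. If the second case occurred for some $i$, then \eqref{eq:sum} would give $A\leq10k(B+2)^2$, contrary to \eqref{eq:size}. So each $H_i$ has a clique $L_i$ of size $A$.

\smallskip
\noindent\textbf{The clique $R_i$.} By \eqref{eq:edges}, the total number of edges not contained in the cliques $L_i$ is
\begin{equation}\label{eq:rest}
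2k\binom B2+2k+2d,
\end{equation}
which is less than $A-3$. Thus $L_i$ has three vertices with no neighbor outside $L_i$. Since $N_{(3,3,3)}(H_i)=0$, the graph $H_i-L_i$ does not have three disjoint nonedges.

Apply Lemma \ref{lem:EG} to $H_i-L_i$ with $t=2$ and $p=B+2$. Either it has a clique of size $B$, or it has at least
\[
\binom{B+2}2-(B+18)=\binom B2+B-17
\]
edges. In both cases it has at least $\binom B2$ edges. As $B-17>2k+2d$, the second case is incompatible with \eqref{eq:rest}. So $H_i-L_i$ has a clique $R_i$ of size $B$.

\smallskip
\noindent\textbf{The clique $M_i$.} Let $M_i$ consist of the two remaining vertices. At most $2k+2d<B$ edges of $H_i$ are contained in neither $L_i$ nor $R_i$. Hence some vertex of $L_i$ and some vertex of $R_i$ lie on none of them. Since $N_{(4)}(H_i)=0$, the two vertices of $M_i$ are adjacent.

\smallskip
Let $\ell_i$, $r_i$ and $f_i$ be the numbers of edges between $L_i$ and $M_i$, between $M_i$ and $R_i$, and between $L_i$ and $R_i$, respectively. Then \eqref{eq:edges} becomes
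\begin{equation}\label{eq:cross}
\sum_i(\ell_i+r_i+f_i)=2d.
\end{equation}

\subsection{Ladders with three elements}
An independent triple has one vertex in each clique. Hence
\[
N_{(3)}(H_i)=2AB-B\ell_i-Ar_i-2f_i+\varepsilon_i,
\]
where a triple in $L_i\times M_i\times R_i$ contributes $1$ to $\varepsilon_i$ if it spans two edges, and $2$ if it spans three. Two edges determine at most one triple, so \eqref{eq:cross} gives $\sum_i\varepsilon_i\leq\binom{2d}2$.

The same formula holds for $G$ with $\varepsilon=0$, and for $G'$ with $\varepsilon=ab$. Thus \eqref{eq:sum} reads
\[
A\Bigl(\sum_ir_i-2kb\Bigr)+B\Bigl(\sum_i\ell_i-2ka\Bigr)=\sum_i\varepsilon_i-2\sum_if_i-kab.
\]
The right side has absolute value at most $3d^2<B$. The second bracket has absolute value at most $2d$, and $A>2dB+B$. The brackets are integers, so the first vanishes, and then so does the second.

Now \eqref{eq:cross} forces $f_i=0$ for all $i$. So each $H_i$ is layered and $\varepsilon_i=\lad_3(H_i)$. We have shown that
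\begin{equation}\label{eq:first}
\sum_i\ell_i=2ka,\qquad\sum_ir_i=2kb,\qquad\sum_i\lad_3(H_i)=kab.
\end{equation}

\subsection{The summands are thin}
Let $\gamma_i$ and $\delta_i$ be the numbers of unordered pairs of disjoint left edges and of disjoint right edges in $H_i$. Let $\alpha_i$ (resp.\ $\beta_i$) be the number of injections from $M_i$ to $L_i$ (resp.\ $R_i$) that send each vertex to a nonneighbor. By inclusion-exclusion,
\[
\alpha_i=(A-1)(A-\ell_i)+\gamma_i,\qquad\beta_i=(B-1)(B-r_i)+\delta_i.
\]
Here $0<\beta_i<B^2$ and $\sum_i\gamma_i\leq\binom{2d}{2}$.

There are no edges between $L_i$ and $R_i$, so $N_{(3,3)}(H_i)=2\alpha_i\beta_i$. Put $\beta=(B-1)(B-b)$. Since $G$ and $G'$ are thin, \eqref{eq:sum} gives
\[
\sum_i\alpha_i\beta_i=2k(A-1)(A-a)\beta.
\]
It follows that $A-1$ divides $\sum_i\gamma_i\beta_i$. This sum lies between $0$ and $2d^2B^2<A-1$, so every $\gamma_i$ is $0$. Dividing by $A-1$ and rearranging, we obtain
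\[
A\Bigl(\sum_i\beta_i-2k\beta\Bigr)=\sum_i\ell_i\beta_i-2ka\beta.
\]
Both terms on the right lie between $0$ and $2dB^2<A$, so both sides vanish.

By \eqref{eq:first}, the bracket on the left equals $\sum_i\delta_i$. Hence every $\delta_i$ is $0$, and every $H_i$ is thin. The vanishing of the right side now says that $\sum_i\ell_i(B-r_i)=2ka(B-b)$. By \eqref{eq:first} again,
\begin{equation}\label{eq:second}
\sum_i\ell_ir_i=2kab.
\end{equation}

\subsection{Ladders with four elements}
Lemma \ref{lem:ladder}, together with \eqref{eq:first} and \eqref{eq:second}, gives
\[
\sum_i\lad_4(H_i)=\sum_i\claw(H_i).
\]
Suppose that no $H_i$ is isomorphic to a graph $G'_{\ell,r}$ with $\ell,r\geq1$. The right side is then $0$ by Lemma \ref{lem:thin}(1), so $\lad_4(H_i)=0$ for all $i$. By Lemma \ref{lem:thin}(2),
\begin{equation}\label{eq:02}
\ell_i\in\{0,2\}\quad\text{or}\quad r_i\in\{0,2\}\qquad\text{for every }i.
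\end{equation}

\noindent\textbf{Case I: $k=1$.} There are two summands, with $\ell_2=2a-\ell_1$ and $r_2=2b-r_1$. Then \eqref{eq:second} becomes $(\ell_1-a)(r_1-b)=0$. If $\ell_1=a$, then $\ell_1=\ell_2\geq3$, so \eqref{eq:02} gives $2b=r_1+r_2\leq4$. If $r_1=b$, we get $2a\leq4$ in the same way. Both contradict $a,b\geq3$.

\smallskip
\noindent\textbf{Case II: $(a-2)(b-2)\geq4$.} By \eqref{eq:02} we have $(\ell_i-2)(r_i-2)\leq4$, with equality only if $\ell_i=r_i=0$. Some $\ell_i$ is positive, so the sum of these $2k$ products is less than $8k$. But by \eqref{eq:first} and \eqref{eq:second} this sum equals $2k(a-2)(b-2)\geq8k$.

\smallskip
Both cases are impossible, which proves Theorem \ref{thm:main}. \qed

\end{document}
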